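\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\maxdet}{MAXDET}
\DeclareMathOperator{\vol}{VOL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Composable Core-sets for Determinant Maximization:\\
A Short Analysis of Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A composable core-set summarizes each part of a data set separately, so that the summaries together still contain a good solution. For \emph{determinant maximization}, Indyk, Mahabadi, Oveis Gharan and Rezaei proved that \emph{Local Search} gives composable core-sets of size $k$ with approximation factor $O(k)^{2k}$. We give a short proof of this theorem. Its geometric part consists of choosing one vector and applying the Pythagorean theorem and the triangle inequality. The same lemma gives their $C^{k^2}$ bound for the \emph{Greedy} algorithm, and we show that this bound is tight up to the value of $C$.
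\end{abstract}

\section{Introduction}

Let $P\subset\R^d$ be a finite set of vectors and let $1\le k\le d$. Determinant maximization asks for $k$ vectors of $P$ whose Gram determinant, the squared volume of the parallelepiped they span, is as large as possible. We write $\maxdet_k(P)$ for the optimum. The problem models the selection of a diverse subset, and it is the MAP inference problem for determinantal point processes of fixed size.

When the input is split into parts, one would like to keep only a few vectors from each. Following \cite{IMMM14}, a map $c$ with $c(P)\subseteq P$ is an \emph{$\alpha$-composable core-set} if, for all $P_1,\dots,P_m\subset\R^d$,
\[
\maxdet_k\Big(\bigcup_{i=1}^m P_i\Big)\le \alpha\cdot \maxdet_k\Big(\bigcup_{i=1}^m c(P_i)\Big).
\]
It has \emph{size} $k$ if $|c(P)|\le k$ for every $P$.

\paragraph{Known guarantees.}
A construction based on linear programming keeps $O(k\log k)$ vectors and achieves $\alpha=\tilde O(k)^k$, and no core-set of polynomial size does better than $k^{k-o(k)}$ \cite{IMOR20}. Indyk, Mahabadi, Oveis Gharan and Rezaei \cite{IMOR19} analyzed two more practical algorithms, each keeping $k$ vectors. Their main theorem is that Local Search with accuracy $\eps$ achieves $\alpha=(2(1+\eps)k)^{2k}$. They also proved that Greedy achieves $\alpha=(2k\cdot 3^k)^{2k}$.

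\subsection{Our Contributions}

We derive both results, with better constants, from one elementary inequality, Lemma~\ref{lem:key}. All proofs are included and use only basic Euclidean geometry.

\paragraph{Greedy algorithm.}
The Gram--Schmidt vectors of the Greedy solution satisfy the hypothesis of Lemma~\ref{lem:key}, so this algorithm needs almost no separate analysis.

\begin{theorem}\label{thm:greedy}
Greedy is a $2^{2k^2+k}$-composable core-set of size $k$ for determinant maximization.
\end{theorem}

Proposition~\ref{prop:lower} shows that the exponent must be quadratic in $k$.

\paragraph{The Local Search algorithm.}
Our main contribution is a short proof of the following theorem.

\begin{theorem}\label{thm:ls}
For every $\eps>0$, Local Search with accuracy $\eps$ is a $(\sqrt2(1+\eps)k)^{2k}$-composable core-set of size $k$ for determinant maximization. For constant $\eps$ this factor is $O(k)^{2k}$.
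\end{theorem}

The whole proof consists of Lemma~\ref{lem:reduction} and Lemma~\ref{lem:key}. A few more lines, in Section~\ref{sec:sharp}, remove the $\sqrt2$.

\paragraph{Directional height.}
As in \cite{IMOR19}, it is enough to show that if the core-set is close to a $(k-1)$-dimensional subspace $H$, then so is every input point $p$. The projection $y$ of $p$ onto the span $G$ of the core-set is easy to handle, since it is a combination of core-set vectors with small coefficients. The difficulty is the residual $p-y$, which is not a combination of them at all. We replace it by a vector $u$ of the same length that lies \emph{inside} $G$ and is orthogonal to $H$. Such a vector exists because $\dim G>\dim H$. It is at least as far from $H$ as the residual, and it too has small coefficients. One computation then handles both $y$ and $u$.

\subsection{Related Work}

We know of two earlier proofs of the Local Search guarantee. The original one \cite{IMOR19} treats $y$ and $p-y$ in separate lemmas. To bound the residual, it projects the core-set onto $H$ and solves a second volume maximization problem among the projections. From this it extracts a linear dependence with bounded coefficients, which it lifts back to the core-set. The vector $u$ replaces that whole argument. The analysis of Greedy in \cite{IMOR19} uses two inductions, one of which follows the algorithm on the projected points; a single recursion replaces both.

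The second proof is due to Anari and Vuong \cite{AV22}; see also Mahabadi and Vuong \cite{MV22}. It applies to all strongly Rayleigh distributions, and for determinants it gives the factor $((1+\eps)k)^{2k}$. The deduction is brief, but it starts from an exchange inequality for real stable polynomials \cite[Lemma 26]{ALOVV21}. That route needs the stability of the determinantal generating polynomial, a reduction to a univariate Hurwitz stable polynomial, and Asner's theorem on the total nonnegativity of Hurwitz matrices. Our proof is specific to determinants and reaches the same factor without these tools.

Several of our ingredients are borrowed. The reduction in Section~\ref{sec:height}, the projection onto $G$, and the bound on the coefficients of $y$ come from \cite{IMOR19}. The Pythagorean expression for the effect of a swap, and the doubling of errors under Greedy, are familiar from the study of rank-revealing QR factorizations \cite{GE96}. The dimension count that produces $u$ is the one in the Courant--Fischer theorem. What we add is the use of $u$ in place of the residual, and the application of the resulting inequality to Gram--Schmidt vectors.

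Finally, Gollapudi, Mahabadi and Sivashankar \cite{GMS23} state a factor of $O(k)^{3k}$ for Greedy, which would supersede Theorem~\ref{thm:greedy}. The example in Section~\ref{sec:lower}, built from a matrix of Kahan's type \cite{Kahan66}, contradicts that statement.

\section{Preliminaries}

All point sets are finite and all subspaces are linear. We write $\spn S$ for the span of $S$, and $S+p$ and $S-p$ for $S$ with the point $p$ added or removed. The $|S|$-dimensional volume of the parallelepiped spanned by $S$ is $\vol(S)$, with $\vol(\emptyset)=1$. Thus $\maxdet_k(P)$ is the maximum of $\vol(S)^2$ over the $k$-subsets $S$ of $P$. A maximum over the empty set is $0$.

We use two standard facts. Volume is base times height:
\begin{equation}\label{eq:base}
\vol(S+p)=\vol(S)\cdot\dist(p,\spn S)\qquad(p\notin S).
\end{equation}
Also, $\dist(x,H)$ is the length of the projection of $x$ onto $H^\perp$, so $\dist(\cdot,H)$ is a seminorm.

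\paragraph{The Greedy algorithm.}
Put $r=\min\{k,\rank P\}$. Greedy starts from $C=\emptyset$ and, $r$ times, adds to $C$ a point of $P$ farthest from $\spn C$. The output is linearly independent, and either $r=k$ or $P\subset\spn C$.

The analysis in \cite{IMOR19} assumes $\rank P\ge k$, in which case $r=k$ and our algorithms are exactly theirs. For smaller rank all $k$-subsets have volume zero, so we run both algorithms with $r$ in place of $k$.

\section{$k$-Directional Height}\label{sec:height}

The definition and the lemma in this section are from \cite{IMOR19}. We include the proof for completeness.

\begin{definition}
For a subspace $H$ of dimension $k-1$, the \emph{$k$-directional height} of $P$ is
$h(P,H)=\max_{p\in P}\dist(p,H)$.
\end{definition}

\begin{lemma}\label{lem:reduction}
Let $\alpha\ge1$. Suppose that $c(P)\subseteq P$ and $h(P,H)\le\alpha\, h(c(P),H)$ for every $P$ and every $(k-1)$-dimensional subspace $H$. Then $c$ is an $\alpha^{2k}$-composable core-set.
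\end{lemma}

\begin{proof}
Let $U=\bigcup_i c(P_i)$, and let $W\subseteq\bigcup_iP_i$ be a $k$-set of positive volume. Suppose that $w\in W\setminus U$, say $w\in P_i$, and put $H=\spn{W-w}$. Some $q\in c(P_i)$ has $\dist(q,H)\ge\dist(w,H)/\alpha>0$. By \eqref{eq:base}, $W-w+q$ is a $k$-set of volume at least $\vol(W)/\alpha$, and it has one point fewer outside $U$. After at most $k$ such steps we reach a $k$-subset of $U$ of volume at least $\vol(W)/\alpha^k$. Squaring gives the claim.
\end{proof}

\section{The Local Search Algorithm}

Local Search starts from the Greedy solution $C$. While some $q\in C$ and $p\in P\setminus C$ satisfy
\[
\vol(C-q+p)\ge(1+\eps)\vol(C),
\]
it replaces $q$ by $p$. The volume starts positive and increases, so the algorithm stops and $C$ remains linearly independent. As before, either $|C|=k$ or $P\subset\spn C$. The analysis rests on the following inequality.

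\begin{lemma}\label{lem:key}
Let $q_1,\dots,q_r$ be a basis of a subspace $G\subseteq\R^d$, and let $G_i$ be the span of the $q_j$ with $j\ne i$. Let $p\in\R^d$ and $\lambda\ge0$ satisfy
\begin{equation}\label{eq:local}
\dist(p,G_i)\le\lambda\dist(q_i,G_i)\qquad(1\le i\le r),
\end{equation}
and assume that $r=k$ or $p\in G$. Then for every $(k-1)$-dimensional subspace $H$,
\[
\dist(p,H)\le\sqrt2\,\lambda\sum_{i=1}^r\dist(q_i,H).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ls}]
Let $C=\{q_1,\dots,q_r\}$ be the output and let $p\in P\setminus C$. The stopping rule gives $\vol(C-q_i+p)\le(1+\eps)\vol(C)$. Dividing by $\vol(C-q_i)$ and using \eqref{eq:base}, we obtain \eqref{eq:local} with $\lambda=1+\eps$. By Lemma~\ref{lem:key}, $h(P,H)\le\sqrt2(1+\eps)k\cdot h(C,H)$. Now apply Lemma~\ref{lem:reduction}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

Let $y$ be the orthogonal projection of $p$ onto $G$. Choose
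\[
u\in G\cap H^\perp\qquad\text{with}\qquad\|u\|=\|p-y\|.
\]
If $r=k$ this is possible because $\dim G>\dim H$, and if $p\in G$ we take $u=0$. Write $y=\sum_i a_iq_i$ and $u=\sum_i b_iq_i$. Modulo $G_i$ these two vectors are $a_iq_i$ and $b_iq_i$. Since $\dist(u,G_i)\le\|u\|=\|p-y\|$, the Pythagorean theorem gives
\begin{align*}
(a_i^2+b_i^2)\dist(q_i,G_i)^2&=\dist(y,G_i)^2+\dist(u,G_i)^2\\
&\le\dist(y,G_i)^2+\|p-y\|^2=\dist(p,G_i)^2 .
\end{align*}
By \eqref{eq:local}, $a_i^2+b_i^2\le\lambda^2$, and so $|a_i|+|b_i|\le\sqrt2\,\lambda$. Since $u\perp H$, we have $\|p-y\|=\dist(u,H)$. The triangle inequality now gives
\[
\dist(p,H)\le\dist(y,H)+\dist(u,H)\le\sum_i(|a_i|+|b_i|)\dist(q_i,H)\le\sqrt2\,\lambda\sum_i\dist(q_i,H).
\]
This proves the lemma, and with it Theorem~\ref{thm:ls}. \qed

\subsection{Removing the Factor $\sqrt2$}\label{sec:sharp}

Neither theorem needs this subsection. It shows that the same vector $u$ also gives the constant obtained from stable polynomials.

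\begin{proposition}
Lemma~\ref{lem:key} holds without the factor $\sqrt2$. Hence Local Search is a $((1+\eps)k)^{2k}$-composable core-set.
\end{proposition}

\begin{proof}
Keep the notation above. Take a unit vector $z\perp H$ with $z\cdot p=\dist(p,H)$, and put $v=u-(z\cdot u)z$. The vectors $p-y$ and $u$ are orthogonal and have equal length, so Bessel's inequality gives
$(z\cdot(p-y))^2\le\|u\|^2-(z\cdot u)^2=\|v\|^2$.
Let $w=v/\|v\|$, or $w=0$ if $v=0$. Then $w\cdot u=\|v\|$, and therefore
\[
\dist(p,H)\le z\cdot y+w\cdot u=\sum_i\big(a_i(z\cdot q_i)+b_i(w\cdot q_i)\big).
\]
As $z$ and $w$ are orthogonal vectors of length at most $1$ in $H^\perp$, we have $(z\cdot q_i)^2+(w\cdot q_i)^2\le\dist(q_i,H)^2$. By Cauchy--Schwarz, the $i$th term of the sum is at most $\lambda\dist(q_i,H)$.
\end{proof}

\section{The Greedy Algorithm}

Theorem~\ref{thm:greedy} follows from Lemma~\ref{lem:reduction} and the next bound.

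\begin{lemma}\label{lem:greedy}
If $C$ is the output of Greedy on $P$, then $h(P,H)\le\sqrt2\cdot2^k\,h(C,H)$ for every $(k-1)$-dimensional subspace $H$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:greedy}}

Let $q_1,\dots,q_r$ be the chosen points in order. Put $F_t=\spn{q_1,\dots,q_t}$, and let $g_t$ be the component of $q_t$ orthogonal to $F_{t-1}$. The greedy rule says that
\begin{equation}\label{eq:greedy}
\dist(p,F_{t-1})\le\|g_t\|\qquad(p\in P,\ 1\le t\le r).
\end{equation}
The span of the $g_s$ with $s\ne t$ contains $F_{t-1}$ and is at distance $\|g_t\|$ from $g_t$. So the basis $g_1,\dots,g_r$ of $\spn C$ satisfies \eqref{eq:local} with $\lambda=1$ for every $p\in P$. Lemma~\ref{lem:key} gives
\[
h(P,H)\le\sqrt2\sum_{t=1}^r\dist(g_t,H).
\]
Now write $q_t=g_t+\sum_{s<t}\gamma_{ts}g_s$. By \eqref{eq:greedy}, $|\gamma_{ts}|\,\|g_s\|\le\dist(q_t,F_{s-1})\le\|g_s\|$, so $|\gamma_{ts}|\le1$. Hence
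\[
\dist(g_t,H)\le h(C,H)+\sum_{s<t}\dist(g_s,H).
\]
By induction $\dist(g_t,H)\le2^{t-1}h(C,H)$, and summing over $t$ finishes the proof. \qed

\subsection{Tightness}\label{sec:lower}

The doubling above reflects the real behavior of the algorithm.

\begin{proposition}\label{prop:lower}
Let $d=k\ge3$ and $r=\lceil k/2\rceil$. If Greedy is an $\alpha$-composable core-set, then $\alpha\ge((3/2)^r-1)^k=2^{\Omega(k^2)}$, however ties are broken.
\end{proposition}

\begin{proof}
In $\R^r$, with standard basis $e_1,\dots,e_r$, put
\[
g_t=2^{-t}e_t,\qquad q_t=g_t-\tfrac12\sum_{s<t}g_s,\qquad p=\tfrac12\sum_{s\le r}g_s,\qquad K=\{q_1,\dots,q_r,p\}.
\]
The squared distance from $\spn{q_1,\dots,q_{t-1}}=\spn{e_1,\dots,e_{t-1}}$ is $4^{-t}$ for $q_t$, and at most $(\frac13+\frac14)4^{-t}$ for every other point of $K$. So Greedy on $K$ picks $q_1,\dots,q_r$ in this order. Define a linear functional $\phi$ by $\phi(g_t)=(3/2)^{t-1}$. Then $\phi(q_t)=1$ for all $t$, while $\phi(p)=\beta:=(3/2)^r-1>1$. Thus all the $q_t$ are at the same distance $\eta>0$ from $L=\ker\phi$, and $p$ is at distance $\beta\eta$.

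Let $n=k-r+1$, and identify $\R^k$ with the orthogonal sum $L\oplus\spn{f_1,\dots,f_n}$, where the $f_j$ are orthonormal. Let $K_j$ be the image of $K$ under a linear isometry $\R^r\to L\oplus\spn{f_j}$ that fixes $L$ pointwise, and let $p_j$ be the image of $p$. Fix $0<\delta<\min\{\eta,2^{-r}\}$ and an orthonormal basis $v_1,\dots,v_{r-1}$ of $L$. For a large number $M$, set
\[
P_0=\{Mv_1,\dots,Mv_{r-1},\delta f_1,\dots,\delta f_n\},\qquad
P_j=K_j\cup\{\delta f_l:l\ne j\}\quad(1\le j\le n).
\]
Each of these sets has rank $k$. On $P_j$ with $j\ge1$, Greedy picks the images of $q_1,\dots,q_r$ and then the $k-r$ vectors $\delta f_l$, so it discards $p_j$. Every point in the union $U$ of the core-sets is therefore within distance $\eta$ of $L$.

A $k$-subset of $U$ that contains all the $Mv_s$ has volume at most $M^{r-1}\eta^n$. Any other has volume $O(M^{r-2})$ as $M\to\infty$. On the other hand, $\{Mv_1,\dots,Mv_{r-1},p_1,\dots,p_n\}$ has volume $M^{r-1}(\beta\eta)^n$. Taking $M$ large gives $\alpha\ge\beta^{2n}\ge\beta^k$.
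\end{proof}

The bound stated in \cite{GMS23} is deduced from the claim that no swap increases the volume of the Greedy solution by a factor of more than $1+\sqrt k$. In the arXiv version, the proof of that claim uses the largest eigenvalue of a non-symmetric triangular matrix as a bound on its operator norm, which is not valid in general.

\section{Conclusion}

The guarantees for Local Search and Greedy both follow from one observation: the residual of a point can be traded for an equally long vector in the span of the core-set, orthogonal to the given subspace. For Local Search this yields the factor $O(k)^{2k}$ directly. For Greedy the true factor is $2^{\Theta(k^2)}$, so the swaps are needed for a near-optimal worst-case guarantee.

\end{document}
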